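\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ostar}{\mathcal{O}^{\star}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cliquecol}{\textsc{Clique Coloring}}

\title{Tight Bounds for Clique Coloring Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique coloring is a vertex coloring that leaves no maximal clique monochromatic. Jaffke, Lima, and Philip decide in time $n^{2^{2^{\calO(w)}}}$ whether an $n$-vertex graph of clique-width $w$ has a clique coloring with $k$ colors. We determine the complexity of this problem over the whole range of $k$, up to a constant factor in the exponent. For $k\ge w$ the answer is always yes. For $2\le k<w$ we give a $2^{\calO(k\cdot 3^w/\sqrt w)}n^{\calO(1)}$-time algorithm and a matching lower bound under the Exponential Time Hypothesis. In particular, the optimal dependence on $w$ is $2^{\Theta(3^w/\sqrt w)}$ for each fixed $k\ge2$, and $2^{\Theta(\sqrt w\cdot 3^w)}$ when $k$ is part of the input. We also show that the optimal dependence on the rank-width $r$ is $2^{2^{\Theta(r^2)}}$.
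\end{abstract}

\section{Introduction}

Many variants of graph coloring are obtained by changing the family of vertex sets that must not be monochromatic. In a \emph{clique coloring}, a notion that goes back to Duffus et al.~\cite{Duffus}, this family consists of the maximal cliques. The \cliquecol{} problem asks whether a given graph has such a coloring with a given number $k$ of colors. On triangle-free graphs it is the usual coloring problem. In general the constraints are implicit and may be exponentially many. Verifying a solution is \textsf{coNP}-complete~\cite{Bacso}, and the problem is $\Sigma_2^p$-complete for each fixed $k\ge 2$~\cite{Marx}.

For proper colorings, the dependence on the clique-width $w$ is well understood. Under the Exponential Time Hypothesis (ETH), the optimal running time with an unbounded number of colors is $n^{2^{\Theta(w)}}$~\cite{Fomin}. For fixed $k\ge3$, Lampis~\cite{Lampis} showed that it is $\Ostar((2^k-2)^w)$ under the Strong ETH.\footnote{$\Ostar$ hides factors that are polynomial in the size of the input.}

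For clique colorings, the corresponding study was begun by Jaffke, Lima, and Philip~\cite{JLP}. They settled the case of treewidth and a fixed number of colors. For clique-width they gave an algorithm running in time $n^{2^{2^{\calO(w)}}}$, whose tables have $k^{2^{2^{\calO(w)}}}$ entries, but no lower bound. More recently, Hamada et al.~\cite{Hamada} showed via a meta-theorem that an optimization version with two colors is fixed-parameter tractable in $w$. We know of no earlier lower bound for \cliquecol{} that is superexponential in $w$.

Our first main result determines the dependence on clique-width for all numbers of colors.
\begin{itemize}
\item If $k\ge w$, then every graph of clique-width $w$ has a clique coloring with $k$ colors. For $k=w-1$ this fails, even for triangle-free graphs (Lemma~\ref{lem:colors} and Corollary~\ref{cor:sharp}).
\item If $2\le k<w$, then \cliquecol{} can be solved in time
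\[
2^{\calO(k\cdot 3^w/\sqrt w)}\cdot n^{\calO(1)}
\]
(Theorem~\ref{thm:alg}). By a recent algorithm of Kwon~\cite{Kwon}, no decomposition has to be supplied.
\item Under ETH, this exponent is optimal up to an absolute constant factor, even if a decomposition is supplied. This holds for every fixed $k\ge2$, for $k=w-1$, and for every reasonable choice of $k$ as a function of $w$ in between (Theorem~\ref{thm:lb}).
\end{itemize}
Our second main result concerns the rank-width $r$. We solve \cliquecol{} in time $2^{2^{\calO(r^2)}}n^{\calO(1)}$, and we show that time $2^{2^{o(r^2)}}n^{\calO(1)}$ contradicts ETH for every fixed $k\ge2$ (Theorems~\ref{thm:rwalg} and~\ref{thm:rwlb}).

Most of the work is in the lower bounds, and the upper bounds build closely on earlier ideas. That the number of colors is bounded in terms of $w$ is implicit in the key lemma of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}, which is stated for maximum cliques. We adapt their argument to get the exact value. Our dynamic program is a streamlined form of the one in~\cite{JLP}. A direct count shows that the latter needs only $2^{\calO(k3^w)}$ table entries, and we save a further factor of $\sqrt w$ in the exponent.

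In the lower bounds, protecting cliques by two adjacent twins and extracting gadgets from color-critical graphs are devices that also occur in the treewidth reductions of~\cite{JLP}. Storing variables in the set of colors of a label follows Lampis~\cite{Lampis}. Using few labels to address exponentially many objects is in the spirit of Marx and Mitsou~\cite{MM}. Our triangle-free graphs are inspired by Tutte's construction~\cite{Descartes} and by the on-line argument of Dvo\v{r}\'ak and Kawarabayashi~\cite{DKaw}. For rank-width, we borrow the use of binary matrices from Bergougnoux, Korhonen, and Nederlof~\cite{BKN}.

Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:cw} treats clique-width, and Section~\ref{sec:rw} treats rank-width.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
Graphs are finite and simple, $n$ is the number of vertices, and $[m]=\{1,\dots,m\}$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. For $X\subseteq V(G)$ let $\Gamma(X)=\{v\in V(G)\mid X\subseteq N(v)\}$, so that $\Gamma(\emptyset)=V(G)$. For $A\subseteq V(G)$, a set $X$ is a maximal clique of $G[A]$ if and only if $X\subseteq A$ is a clique and $A\cap\Gamma(X)=\emptyset$. In particular, $\emptyset$ is a maximal clique of $G[A]$ exactly when $A=\emptyset$.

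\paragraph*{Exponential Time Hypothesis.}
ETH~\cite{IP} asserts that for some $\delta_0>0$, \textsc{3-SAT} on $N$ variables cannot be solved in time $\Ostar(2^{\delta_0N})$. We assume that clauses have exactly three literals, with repetitions allowed, and that there are $\calO(N^3)$ clauses.

\subsection{Clique-Width, Module-Width, and Rank-Width}

A \emph{$w$-expression} builds a graph using $w$ labels and four operations: create a labeled vertex; take a disjoint union; \emph{join} two distinct labels, that is, add all edges between them; and \emph{rename} one label to another. The \emph{clique-width} of a graph is the least $w$ for which it has a $w$-expression~\cite{CO}. For $J\subseteq V(R)$, a \emph{$w$-expression for the pair $(R,J)$} is one for $R$ at whose end $J$ has one label and $V(R)\setminus J$ has another. By permuting labels we may prescribe these two.

A \emph{rooted branch decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. For a node $t$, let $V_t$ be the set of leaves below $t$ and let $\overline{V_t}=V(G)\setminus V_t$. The \emph{classes at $t$} are the maximal subsets of $V_t$ whose vertices have the same neighbors in $\overline{V_t}$. The \emph{module-width} of the decomposition is the largest number of classes at a node. Its \emph{rank-width} is the largest rank over $\bF_2$ of the adjacency matrix between some $V_t$ and $\overline{V_t}$. The module-width and rank-width of $G$ are the respective minima over all decompositions.

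\begin{theorem}[Rao~\cite{Rao}]\label{thm:rao}
In polynomial time, a $w$-expression can be turned into a rooted branch decomposition of module-width at most $w$, and a rooted branch decomposition of module-width $w$ can be turned into a $2w$-expression.
\end{theorem}

\begin{theorem}[Kwon~{\cite[Theorem~1.2]{Kwon}}]\label{thm:kwon}
Given $G$ and $w$, one can in time $2^{\calO(w^{10})}n^2$ find a rooted branch decomposition of module-width at most $w$, or report that none exists.
\end{theorem}

We use Theorem~\ref{thm:kwon} only to avoid assuming that a decomposition is part of the input.

\subsection{Colorings}

A \emph{$k$-coloring} of a set is any map from it to $[k]$. A $k$-coloring of $V(G)$ is \emph{proper} if no edge is monochromatic. It is a \emph{clique coloring} if no maximal clique with at least two vertices is monochromatic. Isolated vertices thus play no role. Deleting them does not increase any of the above widths, so in our algorithms we assume that there are none.

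\section{Parameterized by Clique-Width}\label{sec:cw}

We first explain where the quantity $3^w/\sqrt w$ comes from. Consider a clique $X$ that is built at some stage of a $w$-expression and cannot be extended within its own labels. Each label is in one of three states: it meets $X$, or it contains a vertex complete to $X$, or neither holds. The remainder of the expression can test, for each color, whether a monochromatic clique with a given vector of states exists. These tests obey a monotonicity rule, and the number of mutually independent tests turns out to be $\Theta(3^w/\sqrt w)$, the size of the middle layer of $\{0,1,2\}^w$. The algorithm stores this information for each color. The lower bound uses it as a memory with $\Theta(k3^w/\sqrt w)$ bits.

\subsection{The Number of Colors}

The following lemma adapts the argument of Dvo\v{r}\'ak and Kr\'al'~\cite{DK} to expressions.

\begin{lemma}\label{lem:colors}
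Given a $w$-expression of $G$, a clique coloring of $G$ with $w$ colors can be found in polynomial time.
\end{lemma}

\begin{proof}
View the expression as a rooted tree. A \emph{label class} at a node is a nonempty set consisting of all vertices that have some given label there. Every label class is contained in a label class at each ancestor. After discarding joins that involve an empty label, each join acts on two label classes, its \emph{sides}.

For a vertex $v$, take the highest join that has $v$ in a side, and let $S(v)$ be this side. If $u\in S(v)$, then a higher join with $u$ in a side would have all of $S(v)$ in that side, which is impossible. So $u$ selects the same join, and $S(u)=S(v)$. Hence the sets $S(v)$ partition $V(G)$. We call them \emph{parts}, and we write $t(S)$ for the join of the part $S$.

Order the parts by nondecreasing depth of $t(S)$. Suppose that $S'$ precedes $S$ and that $uv$ is an edge with $u\in S$ and $v\in S'$. Both $t(S)$ and $t(S')$ lie on the path from a join creating $uv$ to the root. Thus $v$ is present at $t(S)$, and $t(S')$ is equal to or above $t(S)$. It follows that $S'$ contains the label class of $v$ at $t(S)$. Since $S$ is itself a label class at $t(S)$, at most $w-1$ earlier parts have an edge to $S$.

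We can therefore greedily assign colors from $[w]$ to the parts so that parts connected by an edge get distinct colors. A monochromatic clique then lies in a single part $S$. Any vertex in the other side of $t(S)$ extends this clique, so it is not maximal.
\end{proof}

\subsection{Algorithm}\label{sec:alg}

Fix a rooted branch decomposition of $G$. For each node $t$, let
\[
\calA_t=\{\Gamma(Y)\cap V_t\mid Y\subseteq\overline{V_t}\}
\qquad\text{and}\qquad
\calB_t=\{\Gamma(X)\cap\overline{V_t}\mid X\subseteq V_t\}.
\]
Each family can be listed in time polynomial in $n$ and its size, by closing under intersection with one neighborhood at a time.

\begin{definition}[Type]
The \emph{type} of a set $C\subseteq V_t$ is
\[
\tau_t(C)=\bigl\{(A,\ \Gamma(X)\cap\overline{V_t})\bigm| A\in\calA_t,\ X\subseteq C,\ X\text{ is a maximal clique of }G[A]\bigr\}\subseteq\calA_t\times\calB_t .
\]
\end{definition}

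\begin{lemma}\label{lem:merge}
Let $t$ have children $s_1$ and $s_2$, let $C\subseteq V_t$, and let $A\in\calA_t$. Then $(A,B)\in\tau_t(C)$ if and only if there are $(A_i,B_i)\in\tau_{s_i}(C\cap V_{s_i})$, for $i=1,2$, such that
\[
A_1=A\cap B_2,\qquad A_2=A\cap B_1,\qquad B=B_1\cap B_2 .
\]
\end{lemma}

\begin{proof}
Let $X_i\subseteq V_{s_i}$ be arbitrary. Put $X=X_1\cup X_2$ and $B_i=\Gamma(X_i)\cap\overline{V_{s_i}}$, and define $A_1=A\cap B_2$ and $A_2=A\cap B_1$. If $A=\Gamma(Y)\cap V_t$ with $Y\subseteq\overline{V_t}$, then $A_1=\Gamma(Y\cup X_2)\cap V_{s_1}\in\calA_{s_1}$, and likewise $A_2\in\calA_{s_2}$. Also $\Gamma(X)\cap\overline{V_t}=B_1\cap B_2$.

The set $X$ is a clique contained in $A$ if and only if $X_i$ is a clique contained in $A_i$ for both $i$. Moreover,
\[
A\cap\Gamma(X)=(A_1\cap\Gamma(X_1))\cup(A_2\cap\Gamma(X_2)).
\]
So $X$ is a maximal clique of $G[A]$ if and only if $X_i$ is a maximal clique of $G[A_i]$ for both $i$. Both directions of the lemma follow.
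\end{proof}

\begin{proposition}\label{prop:dp}
Suppose that at every node $t$ we have $|\calA_t|,|\calB_t|\le\nu$, and that the subsets of $V_t$ have at most $\Lambda$ distinct types. Then a clique coloring with $k$ colors can be found, if one exists, in time $\Lambda^{2k}(k\nu n)^{\calO(1)}$.
\end{proposition}

\begin{proof}
At each node $t$ we list the tuples $(\tau_t(C_1),\dots,\tau_t(C_k))$ that arise from the color classes of $k$-colorings of $V_t$, and we keep one such coloring for each tuple. There are at most $\Lambda^k$ tuples. At a leaf we obtain them from the definition. At an internal node we go through all pairs of tuples of the two children, apply Lemma~\ref{lem:merge} in each coordinate, and remove duplicates.

At the root, $\calA_t=\{V(G)\}$. So the type of $C$ is empty if and only if $C$ contains no maximal clique of $G$. We accept if and only if $(\emptyset,\dots,\emptyset)$ is listed at the root.
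\end{proof}

To count types we use a theorem of Hansel~\cite{Hansel}: the number of families of subsets of a $j$-element set that are closed under taking subsets is at most $3^{\binom{j}{\lfloor j/2\rfloor}}$.

\begin{lemma}\label{lem:count}
If the decomposition has module-width $w$, then we may take $\nu=2^w$ and $\Lambda=2^{\calO(3^w/\sqrt w)}$ in Proposition~\ref{prop:dp}.
\end{lemma}

\begin{proof}
Every member of $\calA_t$ is a union of classes at $t$, and $\Gamma(X)\cap\overline{V_t}$ depends only on which classes $X$ meets. This gives $\nu=2^w$.

Let $C\subseteq V_t$ and let $Q$ be a set of classes. Define $D_Q(C)$ as the family of all sets $S$ of classes with the following property: $S\cap Q=\emptyset$, and the subgraph induced by the classes in $Q\cup S$ has a maximal clique that is contained in $C$ and meets exactly the classes in $Q$. By the first paragraph, the families $D_Q(C)$ together determine $\tau_t(C)$. A maximal clique stays maximal in every induced subgraph containing it, so each $D_Q(C)$ is closed under taking subsets. Grouping the sets $Q$ by the number $j$ of classes outside $Q$, we get
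\[
\log_3\Lambda\ \le\ \sum_{j=0}^{w}\binom wj\binom{j}{\lfloor j/2\rfloor}
\ \le\ 2^w\cdot 2^{w/2}+\sqrt{2/w}\sum_{j\ge w/2}\binom wj2^j
\ =\ \calO(3^w/\sqrt w).
\]
Here we used $\binom{j}{\lfloor j/2\rfloor}\le 2^j/\sqrt j$ for $j\ge w/2$, and $2\sqrt2<3$.
\end{proof}

\begin{theorem}\label{thm:alg}
There is an algorithm that, given a graph $G$ and an integer $k$, finds a clique coloring of $G$ with $k$ colors or reports that none exists, in time
\[
2^{\calO(\min\{k,w\}\cdot 3^w/\sqrt w)}\cdot n^{\calO(1)} .
\]
Here $w$ may be taken to be the clique-width or the module-width of $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rao} it suffices to let $w$ be the module-width. We compute a decomposition of module-width $w$ by applying Theorem~\ref{thm:kwon} with increasing width bounds. If $k\ge2w$, then Theorem~\ref{thm:rao} and Lemma~\ref{lem:colors} provide the coloring. Otherwise we apply Proposition~\ref{prop:dp} and Lemma~\ref{lem:count}.
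\end{proof}

\subsection{Lower Bound}\label{sec:lb}

The reduction has three ingredients. The first is a gadget that forces two vertices to have the same color. It uses only $k+1$ labels, which is why we can cover every $k<w$. The second is an encoding of \textsc{3-SAT} by variables that communicate through \emph{addresses}. The third is a realization of $\Theta(3^m/\sqrt m)$ addresses with $m+\calO(1)$ labels. Losing only an additive constant is essential in this last step, since each extra label costs a factor of three in the exponent.

\paragraph*{Forcing colors.}
We start with an independent set that must receive all colors.

\begin{lemma}\label{lem:rainbow}
Given $k\ge2$, one can compute in time $k^{\calO(k^2)}$ a $(k+1)$-expression for a pair $(R,J)$ such that $R$ is triangle-free, $J$ is independent, $R$ has a proper $k$-coloring, and every proper $k$-coloring of $R$ uses all $k$ colors on $J$.
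\end{lemma}

\begin{proof}
For $k=2$, take a path on four vertices and let $J$ consist of its ends. Now let $k\ge3$ and $f=k-2$. A \emph{marked graph} is a triangle-free graph $Z$ with a vertex partition $L_0(Z),\dots,L_f(Z)$ in which $L_1(Z),\dots,L_f(Z)$ are independent. Copies of a marked graph keep their marks.

For a marked graph $Z$ and $i\in\{0,\dots,f\}$, we define $Z^i$ as follows. Take disjoint copies $Y_1,\dots,Y_f$ of $Z$. Add a new vertex, the \emph{apex}, put it in $L_i$, and make it complete to $L_j(Y_j)$ for every $j\in[f]\setminus\{i\}$. The neighborhood of the apex is independent and avoids $L_i$, so $Z^i$ is a marked graph.

Let $Z_0$ be a $5$-cycle in $L_0$, each vertex of which has one pendant neighbor in each of $L_1,\dots,L_f$. Obtain $Z_{t+1}$ from the disjoint union of $Z_t^1,\dots,Z_t^f$ and two copies of $Z_t^0$ by adding an edge between the apexes of these last two copies. Each $Z_t$ is a marked graph and contains a copy of $Z_0$.

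\begin{claim}
Every proper $k$-coloring $\phi$ of $Z_t$ satisfies $\sum_{j\in[f]}|\phi(L_j(Z_t))|\ge t$.
\end{claim}

\begin{proof}
The case $t=0$ is trivial. Let $\phi$ be a proper $k$-coloring of $Z_{t+1}$, and put $F_j=\phi(L_j(Z_{t+1}))$ for $j\in[f]$. Each copy $Y$ of $Z_t$ used in the construction satisfies $\phi(L_j(Y))\subseteq F_j$. If one of these inclusions is strict, then we are done by induction.

Suppose that none is strict. For $i\in[f]$, the color $c_i$ of the apex of $Z_t^i$ then lies in $F_i$ and in no other $F_j$. The two adjacent apexes have distinct colors $c$ and $c'$, which lie in no $F_j$. Thus $c_1,\dots,c_f,c,c'$ are all the $k$ colors, and $F_j=\{c_j\}$ for every $j\in[f]$. But then the $5$-cycle in a copy of $Z_0$ is properly colored with $c$ and $c'$, a contradiction.
\end{proof}

The sum in the claim is at most $fk<k^2$, so $Z_{k^2}$ has no proper $k$-coloring. On the other hand, $Z_0$ has one. Choose $t<k^2$ such that $Z_t$ has a proper $k$-coloring and $Z_{t+1}$ does not. Then some $Z_t^i$ has no proper $k$-coloring. Otherwise we could color all constituents of $Z_{t+1}$ separately, and permute the colors in one of them to make the adjacent apexes differ. Let $R$ be this $Z_t^i$ without its apex, and let $J$ be the neighborhood of the apex. As $R$ consists of disjoint copies of $Z_t$, the pair $(R,J)$ has the required coloring properties.

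We now give the expressions. We use the $k+1$ labels $0,\dots,f,\alpha,\beta$, and we build each $Z_t$ so that $L_j$ ends with label $j$. For $Z_0$, take a $3$-expression of the $5$-cycle with labels $0,\alpha,\beta$ that ends with label $0$ only. Replace each creation of a vertex by the creation of this vertex together with its pendant neighbors.

For $Z_t^i$, start with the apex, labeled $\alpha$, and add the copies $Y_j$ one at a time. For $j\ne i$, rename $j$ to $\beta$ in $Y_j$ before taking the union; afterwards join $\alpha$ and $\beta$, and rename $\beta$ back to $j$. If $i\ge1$, finish by renaming $\alpha$ to $i$. For the two copies of $Z_t^0$, rename $\alpha$ to $\beta$ in one copy, take the union, join $\alpha$ and $\beta$, and rename both to $0$. This gives $Z_{t+1}$. An expression for $(R,J)$ is obtained by renaming labels within each $Y_j$ and then taking the union.

Finally, $|V(Z_{t+1})|\le k^2|V(Z_t)|$, so all these graphs have size $k^{\calO(k^2)}$. Given a $(k+1)$-expression, proper $k$-colorability can be tested in time $\Ostar(2^{\calO(k^2)})$ by recording the set of colors on each label~\cite{KR}. So $t$ and $i$ can be found within the stated time.
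\end{proof}

Adding a vertex complete to $J$ shows that Lemma~\ref{lem:colors} is best possible. The case $w=2$ below is a single edge.

\begin{corollary}\label{cor:sharp}
For every $w\ge2$, some triangle-free graph of clique-width $w$ has no clique coloring with $w-1$ colors.
\end{corollary}

\begin{lemma}\label{lem:eq}
Given $k\ge2$, one can compute in time $k^{\calO(k^2)}$ a $(k+1)$-expression for a pair $(E,I)$ with the following property. Let $E^+$ arise from $E$ by adding two nonadjacent vertices $x$ and $y$, each with neighborhood $I$. Then a $k$-coloring of $\{x,y\}$ extends to a clique coloring of $E^+$ with $k$ colors if and only if $x$ and $y$ have the same color.
\end{lemma}

\begin{proof}
Take a clique $q_1,\dots,q_{k-1}$. For each subset $S$ of this clique with $|S|\in\{1,2\}$, add a copy $(R_S,J_S)$ of the pair from Lemma~\ref{lem:rainbow}, and make $J_S$ complete to $S$. This is $E$. The set $I$ consists of the vertices $q_c$ and the sets $J_S$ with $|S|=1$.

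Let $K$ be the subgraph of $E^+$ induced by $q_1,\dots,q_{k-1},x,y$. It is a complete graph on $k+1$ vertices with the edge $xy$ removed. Every edge of a copy $R_S$ has an end outside $J_S$, so it is a maximal clique of $E^+$. For every edge $e$ of $K$ there is an $S$ such that $e\cup\{v\}$ is a maximal clique for all $v\in J_S$, namely $S=e\setminus\{x,y\}$. Every maximal clique with at least two vertices is of one of these two kinds or lies in $K$.

A clique coloring is therefore proper on each $R_S$, and so it uses all colors on each $J_S$. Hence it is proper on $K$, which forces $x$ and $y$ to have the same color. Conversely, if $x$ and $y$ have the same color, then we can color $K$ and all $R_S$ properly. This is a clique coloring.

For the expression, build the clique with $q_c$ labeled $c$, and use two more labels $0$ and $\alpha$. Add the copies $R_S$ one at a time, those with $|S|=2$ first, with $J_S$ labeled $\alpha$ and the rest labeled $0$. Join $\alpha$ to the labels of $S$. Then rename $\alpha$ to $0$ if $|S|=2$, and to $c$ if $S=\{q_c\}$. At the end, merge the labels $1,\dots,k-1$.
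\end{proof}

To \emph{link} two nonadjacent vertices $x$ and $y$ of a graph means to add a new copy of $E$, called an \emph{equalizer}, and to make $x$ and $y$ complete to its set $I$.

\begin{observation}\label{obs:link}
Let $G$ arise from $G_0$ by linking some pairs of nonadjacent vertices of $G_0$. A $k$-coloring of $G_0$ extends to a clique coloring of $G$ with $k$ colors if and only if it is a clique coloring of $G_0$ in which linked vertices have equal colors.
\end{observation}

Indeed, no vertex of an equalizer has two adjacent neighbors in $G_0$. So the maximal cliques of $G$ with at least two vertices are exactly those of $G_0$ and those of the copies of $E^+$.

\paragraph*{Address systems.}
Next we introduce the intermediate problem.

\begin{definition}[Address system]
A \emph{system} over a set $\Omega$ of \emph{addresses} consists of the following.
\begin{itemize}
\item A set of \emph{variables}, partitioned into a sequence of \emph{blocks} of size at most seven.
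\item A set of \emph{local constraints}. Each is a set of at least two variables from one block.
\item For each variable, a set of addresses that it \emph{reads} and a set of addresses that it \emph{writes}.
\end{itemize}
A $k$-coloring of the variables is \emph{valid} if no local constraint is monochromatic, and $u$ and $v$ have distinct colors whenever $u$ lies in an earlier block than $v$ and writes an address that $v$ reads.
\end{definition}

\begin{lemma}\label{lem:sat}
Given $k\ge2$, a set $\Omega$, and a $3$-CNF formula $\varphi$ with at most $\lfloor k/2\rfloor(|\Omega|-k)$ variables, one can construct in polynomial time a system over $\Omega$ that has a valid $k$-coloring if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Reserve $k$ addresses $b_1,\dots,b_k$. The first blocks are $\{g_1\},\dots,\{g_k\}$, where $g_c$ reads $b_1,\dots,b_{c-1}$ and writes $b_c$. No other variable writes a reserved address. The variables $g_c$ must receive distinct colors, so up to permuting colors, $g_c$ has color $c$. We can now restrict any later variable to a \emph{list} $L\subseteq[k]$ by letting it read $b_c$ for all $c\notin L$.

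Assign distinct pairs $(a_\xi,\ell_\xi)$ to the variables $\xi$ of $\varphi$, where $a_\xi$ is an unreserved address and $1\le \ell_\xi\le\lfloor k/2\rfloor$. For each $\xi$, add a block $\{u_\xi\}$, where $u_\xi$ has the list $L_\xi=\{2\ell_\xi-1,2\ell_\xi\}$ and writes $a_\xi$. We regard $\xi$ as true if $u_\xi$ has color $2\ell_\xi$.

Finally, add one block for each clause. For $h\in[3]$, let $\xi$ be the variable in the $h$-th literal of the clause. The block contains a variable $v_h$ that has list $L_\xi$ and reads $a_\xi$. All other variables that write $a_\xi$ have lists disjoint from $L_\xi$. So the effect is exactly that $v_h$ takes the color in $L_\xi$ not taken by $u_\xi$. In particular, there is a color $c_h\in L_\xi$, determined by the sign of the literal, such that $v_h$ has color $c_h$ if and only if the literal is false.

If $c_h=1$, put $s_h=v_h$. Otherwise, add a variable $s_h$ with list $\{1,c_h\}$ and the local constraint $\{v_h,s_h\}$. In both cases, $s_h$ is forced to have color $1$ if the literal is false, and it can avoid color $1$ if the literal is true. Add a variable $s_0$ with list $\{1\}$ and the local constraint $\{s_0,s_1,s_2,s_3\}$. The block has at most seven variables. Given the colors of the earlier blocks, it can be validly colored if and only if the clause is satisfied.
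\end{proof}

\paragraph*{Realizing the addresses.}
For $m\ge2$, let
\[
\Omega_m=\Bigl\{a\in\{0,1,2\}^m\Bigm|\sum\nolimits_i a_i=m\Bigr\}\setminus\{(1,\dots,1)\}.
\]
Its size is one less than the central trinomial coefficient, so $|\Omega_m|=\Theta(3^m/\sqrt m)$. For $a\in\Omega_m$, put $Q(a)=\{i\mid a_i=2\}$ and $P(a)=\{i\mid a_i=0\}$. Both sets are nonempty.

\begin{lemma}\label{lem:graph}
Let $2\le k\le m+10$. Given a system over $\Omega_m$, one can compute in time $\Ostar(k^{\calO(k^2)})$ an $(m+11)$-expression of a graph $G$ that has a clique coloring with $k$ colors if and only if the system has a valid $k$-coloring.
\end{lemma}

\begin{proof}
We first construct a graph $G_0$ out of hubs, copies, and blockers. Each variable has one \emph{hub}, which is isolated in $G_0$, and several \emph{copies}. A \emph{blocker} is a pair of adjacent vertices that have the same neighbors otherwise. We describe its adjacencies as if it were one vertex. The copies and blockers are grouped into \emph{pieces} of three kinds, and each piece belongs to the block of its variables.

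\begin{description}
\item[Constraint.] For each local constraint, add a clique with one copy of each of its variables.
\item[Cell.] For each variable $u$ and each address $a$ that it writes, add a clique $X=\{x_i\mid i\in Q(a)\}$ of copies of $u$. For each $j\in P(a)$, add a blocker $p_j$ complete to $X$. For each $i\in Q(a)$, add a blocker $d_i$ complete to $X\setminus\{x_i\}$. We say that $x_i$ has \emph{position} $i$, that $p_j$ has position $j$, and that $d_i$ has position $\star$.
\item[Probe.] For each variable $v$ and each address $a$ that it reads, add a copy $y$ of $v$. For each $i\in Q(a)$, add a blocker $z_i$ adjacent to $y$. In all cells of earlier blocks, make $y$ adjacent to the vertices whose position is not in $P(a)$, and make $z_i$ adjacent to the vertices whose position is not $i$.
\end{description}
There are no other edges in $G_0$. We obtain $G$ by linking every copy to the hub of its variable. Call a maximal clique of $G_0$ \emph{critical} if it has at least two vertices and meets no blocker.

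\begin{claim}\label{cl:critical}
The critical cliques are exactly the constraint pieces and the sets $X\cup\{y\}$, where $X$ is the clique of copies in a cell, $y$ is the copy in a probe of a later block, and the cell and the probe have the same address.
\end{claim}

\begin{proof}
The constraint pieces are complete components of $G_0$, so they are critical. Let $K$ be another critical clique. There are no edges between two cells or between two probes. So $K$ consists of a nonempty subset of the clique $X$ of one cell, and at most one copy $y$ from a probe. If $K\subseteq X$, then any blocker $p_j$ of the cell extends $K$. Hence $K$ contains such a $y$, and the probe lies in a later block than the cell. If $x_i\notin K$ for some $x_i\in X$, then $d_i$ extends $K$. Hence $K=X\cup\{y\}$.

Now consider any cell with address $a'$ and any probe of a later block with address $a$. A common neighbor of $X\cup\{y\}$ must belong to a blocker of this cell or of this probe. The blocker $d_i$ is not adjacent to $x_i$. For $j\in P(a')$, the blocker $p_j$ is a common neighbor if and only if $j\notin P(a)$. For $i\in Q(a)$, the blocker $z_i$ is a common neighbor if and only if $i\notin Q(a')$. So $X\cup\{y\}$ has no common neighbor if and only if
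\[
P(a')\subseteq P(a)\qquad\text{and}\qquad Q(a)\subseteq Q(a').
\]
This says that $a_i\le a'_i$ for all $i$. Both vectors have sum $m$, so it is equivalent to $a=a'$. If $a=a'$, then $X\cup\{y\}$ is indeed a clique, because $Q(a)$ and $P(a)$ are disjoint.
\end{proof}

Suppose that $G$ has a clique coloring with $k$ colors. By Observation~\ref{obs:link}, every copy has the color of its hub, and no critical clique is monochromatic. By Claim~\ref{cl:critical}, the colors of the hubs form a valid coloring.

Conversely, take a valid coloring. Give each hub and each copy the color of its variable, and color the two vertices of each blocker with $1$ and $2$. No critical clique is monochromatic, by Claim~\ref{cl:critical}. A maximal clique that meets a blocker contains both of its vertices, so it is not monochromatic either. By Observation~\ref{obs:link}, the coloring extends to a clique coloring of $G$.

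It remains to give the expression. We use the $m+11\ge k+1$ labels
\[
1,\dots,m,\quad \star,\quad 0,\quad \alpha,\quad \beta,\quad \sigma_1,\dots,\sigma_7 .
\]
We process the blocks in order. Between blocks, the vertices of cells are labeled by their positions, and all other vertices are labeled $0$.

A copy of the $h$-th variable of the current block is always created in a subexpression of its own, together with its equalizer. There we build $(E,I)$ by Lemma~\ref{lem:eq}, with $I$ labeled $\sigma_h$ and the rest labeled $0$. We then add the copy with the desired label and join this label to $\sigma_h$. Likewise, each blocker is created in a subexpression of its own, with the desired label on both vertices. A block is processed in four steps.
\begin{enumerate}
\item For each local constraint, add its copies one at a time with label $\beta$. After each one, join $\alpha$ and $\beta$ and rename $\beta$ to $\alpha$. Then rename $\alpha$ to $0$.
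\item For each probe, with address $a$, add $y$ with label $\alpha$. Join $\alpha$ to $\star$ and to all labels in $[m]\setminus P(a)$. For each $i\in Q(a)$, add $z_i$ with label $\beta$, join $\beta$ to $\alpha$, to $\star$, and to all labels in $[m]\setminus\{i\}$, and rename $\beta$ to $0$. Then rename $\alpha$ to $0$.
\item Build each cell, with address $a$, in a separate subexpression. Add each $x_i$ with label $i$ and each $p_j$ with label $j$. Join every label in $Q(a)$ to every other label in $Q(a)\cup P(a)$. For each $i\in Q(a)$, add $d_i$ with label $\alpha$, join $\alpha$ to all labels in $Q(a)\setminus\{i\}$, and rename $\alpha$ to $\star$. Then take the union of the cell with the graph built so far.
\item For each $h$, add the hub of the $h$-th variable with label $\alpha$, join $\alpha$ and $\sigma_h$, and rename both to $0$.
\end{enumerate}
During Step~2, the labels in $[m]\cup\{\star\}$ hold exactly the cells of earlier blocks. So these steps create exactly the edges of $G$. The time bound follows from Lemma~\ref{lem:eq}.
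\end{proof}

Combining the two lemmas gives a reduction for every sufficiently large $w$ and every $k$ with $2\le k<w$.

\begin{proposition}\label{prop:reduction}
There are constants $\gamma>0$ and $w_0$ for which the following holds. Given $w\ge w_0$, an integer $k$ with $2\le k<w$, and a $3$-CNF formula $\varphi$ with at most $\gamma k3^w/\sqrt w$ variables, one can compute in time $\Ostar(2^{\calO(w^2\log w)})$ a $w$-expression of a graph that has a clique coloring with $k$ colors if and only if $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Put $m=w-11$. For suitable $\gamma$ and $w_0$,
\[
\lfloor k/2\rfloor(|\Omega_m|-k)\ \ge\ \tfrac k3(|\Omega_m|-w)\ \ge\ \gamma k3^w/\sqrt w .
\]
Apply Lemma~\ref{lem:sat} with $\Omega=\Omega_m$, and then Lemma~\ref{lem:graph}.
\end{proof}

Call an integer function $\kappa$ \emph{regular} if $\kappa(w)$ is computable in time polynomial in $w$, and if $2\le\kappa(w)<w$ and $\kappa(w+1)\le2\kappa(w)$ for all sufficiently large $w$. Examples are all constants from $2$ on, $\lceil\sqrt w\,\rceil$, and $w-1$.

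\begin{theorem}\label{thm:lb}
Assuming ETH, there is a constant $\delta>0$ such that for every regular function $\kappa$, no algorithm decides in time
\[
\Ostar\bigl(2^{\delta\cdot\kappa(w)\cdot3^w/\sqrt w}\bigr)
\]
whether a graph given by a $w$-expression has a clique coloring with $\kappa(w)$ colors.
\end{theorem}

\begin{proof}
Let $\delta=\gamma\delta_0/7$, where $\delta_0$ is the constant from ETH, and suppose that such an algorithm exists. Put $F(w)=\gamma\kappa(w)3^w/\sqrt w$. Fix $w_1\ge w_0$ such that the inequalities in the definition of regularity hold for all $w\ge w_1$.

Given a formula with $N>F(w_1)$ variables, take the least $w>w_1$ with $F(w)\ge N$. Then $F(w)\le6F(w-1)<6N$ and $w=\calO(\log N)$. Proposition~\ref{prop:reduction}, with $k=\kappa(w)$, produces an equivalent instance in time $2^{o(N)}$. The assumed algorithm solves this instance in time $2^{6\delta N/\gamma+o(N)}=\calO(2^{\delta_0N})$, which contradicts ETH.
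\end{proof}

Taking $\kappa$ to be constant, or $\kappa(w)=w-1$, we obtain the following matching bounds.

\begin{corollary}
\cliquecol{} parameterized by the clique-width $w$ can be solved in time $\Ostar(2^{\calO(\sqrt w\cdot3^w)})$, and in time $\Ostar(2^{\calO(3^w/\sqrt w)})$ for each fixed number $k\ge2$ of colors. Unless ETH fails, neither exponent can be improved from $\calO(\cdot)$ to $o(\cdot)$. The same holds for module-width.
\end{corollary}

\section{Parameterized by Rank-Width}\label{sec:rw}

A cut of rank $r$ can have $2^r$ classes, so Theorem~\ref{thm:alg} gives a triple-exponential dependence on the rank-width. We show that two exponentials suffice, and that the top exponent is then quadratic.

\subsection{Algorithm}

The count of common neighborhoods below is the standard one for rank-width, see~\cite{BTV}.

\begin{theorem}\label{thm:rwalg}
\cliquecol{} can be solved in time $2^{2^{\calO(r^2)}}n^{\calO(1)}$ on graphs of rank-width $r$.
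\end{theorem}

\begin{proof}
The algorithm of Oum and Seymour~\cite{OS} finds a decomposition of rank-width $\rho\le3r+1$ in time $2^{\calO(r)}n^{\calO(1)}$. This decomposition has module-width at most $2^\rho$. By Theorem~\ref{thm:rao} and Lemma~\ref{lem:colors}, we may assume that $k<2^{\rho+1}$.

At a node $t$, we can assign vectors in $\bF_2^\rho$ to the vertices so that $u\in V_t$ and $v\in\overline{V_t}$ are adjacent if and only if their vectors have inner product $1$. A member of $\calA_t$ or $\calB_t$ is then determined by the solution set of a system of linear equations in $\rho$ unknowns. This set is empty or an affine subspace, so there are $2^{\calO(\rho^2)}$ possibilities. Hence Proposition~\ref{prop:dp} applies with $\nu=2^{\calO(r^2)}$ and $\Lambda=2^{\nu^2}$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:rwlb}
Let $k\ge2$ be fixed. Unless ETH fails, no algorithm decides in time $2^{2^{o(r^2)}}n^{\calO(1)}$ whether a graph has a clique coloring with $k$ colors, even if it is given a decomposition of rank-width $r$.
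\end{theorem}

\begin{proof}
Given a $3$-CNF formula with $N$ variables, take the least $m\ge2$ with $2^{m^2}\ge N+k$. Apply Lemma~\ref{lem:sat} to a set of $N+k$ matrices in $\bF_2^{m\times m}$. We then follow the construction of Lemma~\ref{lem:graph}, with the same hubs, constraint pieces, and links, but with the following cells and probes.

A cell for a variable $u$ and an address $M$ has a clique $X=\{x_1,\dots,x_m\}$ of copies of $u$, a blocker $p$ complete to $X$, and blockers $d_i$ complete to $X\setminus\{x_i\}$ for $i\in[m]$. A probe for a variable $v$ and an address $M'$ has a clique $Y=\{y_1,\dots,y_m\}$ of copies of $v$, a blocker $p'$ complete to $Y$, and blockers $z_j$ complete to $Y\setminus\{y_j\}$ for $j\in[m]$. Whenever the cell lies in an earlier block than the probe, we make every $d_i$ complete to $Y$ and every $z_j$ complete to $X$, and we add the edge $x_iy_j$ if and only if $M_{ij}=M'_{ij}$.

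A critical clique that is not a constraint piece has the form $X'\cup Y'$, where $X'\subseteq X$ for one cell and $Y'\subseteq Y$ for one probe. Both sets are nonempty because of $p$ and $p'$, so the cell lies in an earlier block than the probe. The blockers $d_i$ and $z_j$ then force $X'=X$ and $Y'=Y$. The set $X\cup Y$ is a clique if and only if $M=M'$, and it never has a common neighbor in $G_0$. As in Lemma~\ref{lem:graph}, the resulting graph $G$ has a clique coloring with $k$ colors if and only if the formula is satisfiable. Since $k$ is fixed, equalizers have constant size, and $G$ has size polynomial in $N$.

Order the vertices of $G$ block by block. Within a block, list the hubs first and then the pieces, with the cells last. Each piece is directly followed by the equalizers of its copies. Consider the cut between a prefix of this order and the remaining suffix. Delete the hubs of the current block, and delete the current piece together with its equalizers. These are $\calO(m)$ vertices, so the rank of the cut drops by $\calO(m)$.

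All remaining edges of the cut run between cells in the prefix and probes in the suffix, and each such cell lies in an earlier block than each such probe. Let $e_1,\dots,e_m$ be the unit vectors. Over $\bF_2$, the entry of the cut matrix for $x_i$ and $y_j$ is
\[
1+M_{ij}+M'_{ij}=1+\langle M^{\mathsf T}e_i,\,e_j\rangle+\langle e_i,\,M'e_j\rangle .
\]
So these entries form a matrix of rank at most $2m+1$. The rows of the blockers $d_i$ are all equal, and so are the columns of the blockers $z_j$. They add at most $2$ to the rank.

The order therefore defines a decomposition, whose tree is a caterpillar, of rank-width $r=\calO(m)=\calO(\sqrt{\log N})$. An algorithm as in the statement would decide satisfiability in time $2^{2^{o(\log N)}}N^{\calO(1)}=2^{o(N)}$, which contradicts ETH.
\end{proof}

\end{document}
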